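# Sharp predictable bounds for the probability of asymptotic arbitrage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rokhlin characterized absence of asymptotic arbitrage, and strong asymptotic arbitrage, through the numéraire portfolios of the small markets. These are the cases $a=0$ and $a=1$, where $a$ is the maximal probability of asymptotic arbitrage. We study $a$ for arbitrary sequences of semimartingale markets, without assuming that numéraire portfolios or martingale measures exist. We bound $a$ from both sides by explicit functionals of the predictable characteristics, and show that every value between the bounds occurs. Adding one jump statistic gives an exact formula. We also obtain a structure theorem for infinitely many assets with jumps, and a complete solution of Rokhlin's log-normal model.

## 1. Known results and what is new

A large financial market is a sequence of ordinary ("small") markets. Let $a$ be the largest value of $\limsup_nP^n(X^n_T\ge1)$ over sequences of nonnegative wealth processes with $X_0^n\to0$. No asymptotic arbitrage of the first kind (NAA) means $a=0$. Strong asymptotic arbitrage (SAA) means $a=1$.

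The best previous results known to us are the following.

- Suppose every small market has an equivalent local martingale measure. Then NAA and SAA are characterized by contiguity and entire separation (Kabanov–Kramkov [8, 9], Klein–Schachermayer [14]). The paper [9] also characterizes NAA by Hellinger processes of small order, with an infimum over martingale measures.
- Rokhlin [16, Theorems 2.1, 2.2] assumes only that numéraire portfolios $V^n$ exist. Then NAA holds iff $(V_T^n)$ is tight, and SAA holds iff $V^n_T\to\infty$ in probability along a subsequence. He obtains criteria in terms of the coefficients for diffusions and, under an extra hypothesis, for a log-normal model. Bálint and Schweizer [1] give a discounting-invariant extension.
- For a single market with finitely many assets, Karatzas and Kardaras [12] characterize no unbounded profit with bounded risk (NUPBR) by the characteristics. For the related question of integrability of local utility maximizers, see Černý–Ruf–Schweizer [4] and Černý–Ruf [3].
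- For an arbitrary family of *continuous* semimartingales, Kardaras [13] proves that NUPBR is equivalent to a structure condition. He excludes jumps, citing a counterexample of Cuchiero, Klein and Teichmann [6].
- For two measures, Hellinger processes characterize contiguity [7, Chapter V], [15] and bound the variation distance [10]. Schachermayer and Schachinger [17] show that there is no predictable criterion for singularity in general.

This paper proves the following.

1. There are dimension-free, non-asymptotic bounds on the probability of getting rich, in terms of the characteristics alone (Theorem 1).
2. These bounds give a criterion for NAA and the **exact range** of $a$ for a given limiting law of the predictable functional (Theorem 2). This is a sharp quantitative counterpart of the negative result [17].
3. Rokhlin's tightness and divergence criteria hold in all semimartingale markets without his assumption, and extend to a formula for $a$ (Theorem 3).
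4. The structure condition of [13] extends to arbitrary families of semimartingales with jumps. Under a finiteness condition, we also identify the compensator of the time at which arbitrage occurs (Theorem 4).
5. The log-normal model has an explicit criterion for all parameter values (Theorem 5).

Several ideas are borrowed. Local utility is due to Kallsen [11], and its link with Hellinger processes appears in [5]. The limit of small order, its interpretation as a compensator, and the pairing of a predictable process with a largest jump come from the two-measure theory [7, 15]. Our proofs use only standard stochastic calculus and measurable selection.

## 2. Setting and results

A *market* consists of a filtered probability space satisfying the usual conditions, a horizon $T<\infty$, an $\mathbb R^d$-valued semimartingale $S$, and convex constraint sets $C_t(\omega)\ni0$ with $\mathcal P\otimes\mathcal B(\mathbb R^d)$-measurable graph. Here $\mathcal P$ is the predictable $\sigma$-field. Processes are constant after $T$, and $X^*=\sup_{t\le T}|X_t|$.

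A *portfolio* is a predictable, $S$-integrable, $C$-valued process $\pi$ with $\pi^\top\Delta S>-1$. Its wealth is $X^\pi=\mathcal E(\pi\cdot S)$. The set $\mathcal X$ of these processes is convex and contains $1$. Put
$$\beta(M)=\sup_{X\in\mathcal X}P(X_T\ge M).$$
For a sequence of markets, in which all data may depend on $n$, scaling and a diagonal argument give
$$a=\lim_{M\to\infty}\limsup_n\beta^n(M).$$
The case $C=\mathbb R^d$ is the usual unconstrained model: if $X=x+\vartheta\cdot S\ge0$, then $(X+\varepsilon)/(x+\varepsilon)\in\mathcal X$ for every $\varepsilon>0$.

Let $(b,c,F)$ be differential characteristics of $S$ for the truncation $x1_{|x|\le1}$, relative to a predictable increasing process $A$ [7, II.2.9]. For $\alpha\in(0,1]$ and $p\in\mathbb R^d$, define
$$g_\alpha(p)=\alpha p^\top b-\frac{\alpha(1+\alpha)}2p^\top cp+\int\big[1-(1+p^\top x)^{-\alpha}-\alpha p^\top x1_{|x|\le1}\big]F(dx),\tag{1}$$
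where $(1+y)^{-\alpha}=\infty$ for $y\le-1$. The integrand is at most $1_{|x|>1}$, so $g_\alpha(p)\in[-\infty,\infty)$. Set
$$h_\alpha=\sup_{p\in C}g_\alpha(p),\qquad H_\alpha=\int_0^Th_\alpha\,dA,$$
$$\Lambda_\alpha=\int_0^Th_\alpha\,dA^c-\sum_{t\le T}\log(1-h_{\alpha,t}\Delta A_t),$$
where $A^c$ is the continuous part of $A$. Lemma 7 shows that these are well defined in $[0,\infty]$ and nondecreasing in $\alpha$. Clearly
$$H_\alpha\le\Lambda_\alpha,\qquad \Lambda_\alpha\le2H_\alpha\ \text{ on }\{H_\alpha\le\tfrac12\}.\tag{2}$$
In discrete time,
$$e^{-\Lambda_\alpha}=\prod_t\inf_{p\in C_t}E[(1+p^\top\Delta S_t)^{-\alpha}\mid\mathcal F_{t-1}].$$
For an unconstrained diffusion with market price of risk $\lambda$, one has $\Lambda_\alpha=\frac{\alpha}{2(1+\alpha)}\int_0^T|\lambda_t|^2dt$.

For a law $\nu$ on $[0,\infty]$, put
$$\underline m(t)=\Big(1-\int_{[0,t]}e^s\nu(ds)\Big)^+,\qquad \overline m(t)=\inf_{0\le s\le t}e^s\,\nu((s,\infty]),$$
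$$\underline\Phi(\nu)=\int_0^\infty e^{-t}\underline m(t)\,dt,\qquad \overline\Phi(\nu)=\int_0^\infty e^{-t}\overline m(t)\,dt.$$
We apply these functionals to random variables through their laws. Both equal $1-e^{-s}$ for $\nu=\delta_s$. Both equal $\nu(\{\infty\})$ if $\nu$ is carried by $\{0,\infty\}$.

**Theorem 1.** *In every market, for all $\alpha\in(0,1]$ and $M>0$,*
$$\underline\Phi(\Lambda_\alpha)-\alpha\log(1+M)\ \le\ \beta(M)\ \le\ \overline\Phi(\Lambda_\alpha)+\alpha\log2+M^{-\alpha}.$$

Call $\nu$ a *hazard law* of a sequence of markets if, along some subsequence, $\Lambda^n_{1/k}$ converges in law on $[0,\infty]$ to some $\nu_k$ for every $k$, and $\nu_k\to\nu$ weakly. By compactness and monotonicity in $k$, every subsequence has a further subsequence that produces a hazard law.

**Theorem 2.** *Consider any sequence of markets.*

*(a) NAA holds if and only if*
$$\lim_{\alpha\downarrow0}\limsup_nP^n(H^n_\alpha>\varepsilon)=0\quad\text{for every }\varepsilon>0.$$

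*(b) Every hazard law satisfies $a\ge\underline\Phi(\nu)$, and at least one satisfies $a\le\overline\Phi(\nu)$.*

*(c) Conversely, let $\nu$ be any law on $[0,\infty]$ and let $q\in[\underline\Phi(\nu),\overline\Phi(\nu)]$. There is a sequence of unconstrained one-stock markets, each with an equivalent martingale measure, whose only hazard law is $\nu$ and for which $a=q$. The joint law of the characteristics of these markets does not depend on $q$.*

For example, SAA forces some hazard law to satisfy $\nu((t,\infty])\ge e^{-t}$ for all $t$, and every such law is compatible with SAA. For the standard exponential law, the possible values of $a$ are exactly $[1/e,1]$.

If the increments are independent and the constraints are deterministic, then $\Lambda^n_\alpha$ is deterministic, and Theorem 1 gives
$$a=1-\exp\Big(-\lim_{\alpha\downarrow0}\limsup_n\Lambda_\alpha^n\Big).\tag{3}$$

By Theorem 2(c), the law of the characteristics does not determine $a$ in general. One more statistic is enough. Call a sequence of portfolios $(\pi^n)$ *myopic* if each $\pi^n$ is bounded, $g_1^n(\pi^n)\ge0$, and
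$$\exp\Big(-\int_0^Tg_1^n(\pi^n)\,dA^n\Big)-\exp(-H_1^n)\to0\quad\text{in }P^n\text{-probability}.$$
Such a sequence always exists, by Lemma 7. It is obtained by approximately maximizing (1) pointwise.

**Theorem 3.** *Let $(\pi^n)$ be myopic, and put*
$$X^n=X^{\pi^n},\qquad \Xi^n=H_1^n+\sup_{t\le T}\big((\pi^n_t)^\top\Delta S^n_t\big)^+.$$
*Then*
$$\lim_{M\to\infty}\limsup_n\sup_{Y\in\mathcal X^n}P^n(Y^*\ge M,\ \Xi^n\le K)=0\quad\text{for every }K>0,\tag{4}$$
$$\lim_{K\to\infty}\limsup_nP^n(X^n_T\le M,\ \Xi^n\ge K)=0\quad\text{for every }M>0.\tag{5}$$
*Consequently,*
$$a=\lim_{M\to\infty}\limsup_nP^n(X_T^n\ge M)=\lim_{K\to\infty}\limsup_nP^n(\Xi^n\ge K).$$
*In particular, NAA holds iff $(\Xi^n)$ is tight, and SAA holds iff $\Xi^n\to\infty$ in probability along a subsequence. The same is true with $X^n_T$ in place of $\Xi^n$.*

These results also apply to Rokhlin's abstract cones when $V^n$ is càdlàg and the usual conditions hold. Take $S^n=\int dV^n/V^n_-$ and $C=[0,1]$. This market again has numéraire portfolio $V^n$, so it has the same $a$ by [16, Corollary 2.6].

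Next, let $(S^i)_{i\in\mathcal I}$ be an arbitrary family of semimartingales on one filtered space, without constraints. Let $\mathcal X$ be the union of the wealth sets of the finite submarkets $J\subset\mathcal I$, and put $a=\lim_{M\to\infty}\beta(M)$. NUPBR means $a=0$. Define
$$H_\alpha=\operatorname*{ess\,sup}_JH^J_\alpha,\quad \Lambda_\alpha=\operatorname*{ess\,sup}_J\Lambda^J_\alpha,\quad H_0=\lim_kH_{1/k},\quad\Lambda_0=\lim_k\Lambda_{1/k}.$$
Write $H_\alpha(t)$ for the same quantities with horizon $t$.

**Theorem 4.** *(a) We have $\underline\Phi(\Lambda_0)\le a\le\overline\Phi(\Lambda_0)$. NUPBR holds if and only if $H_0=0$ a.s.*

*(b) Suppose $H_1<\infty$ a.s. Then $H_0(\cdot)$ has a predictable, càdlàg, increasing version, and there is a stopping time $\zeta$ with values in $(0,T]\cup\{\infty\}$ such that:*

- *for each $t\le T$, the set $\{Y_t:Y\in\mathcal X\}$ is bounded in probability on $\{t<\zeta\}$;*
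- *a single sequence $X^n\in\mathcal X$ satisfies $X^n_t\to\infty$ in probability on $\{\zeta\le t\}$, for each $t\le T$;*
- *$1_{\{\zeta\le t\}}-H_0(t\wedge\zeta)$ is a martingale.*

*In particular, $a=P(\zeta\le T)=E\,H_0(\zeta\wedge T)$.*

For continuous assets, $H_\alpha=\frac{2\alpha}{1+\alpha}H_1$. Part (a) then reduces to $H_1<\infty$, the structure condition of [13].

With jumps, $H_1<\infty$ is not enough, even if every finite submarket has an equivalent martingale measure. Let $F_0$ and $Q_0$ be the laws on $\{0,1\}^{\mathbb N}$ of independent coin tosses with success probabilities $1/2$ and $1/3$. Let $N$ be a Poisson measure with intensity $dt\,F_0(dx)$. For cylinder sets $B$, put $S^B_t=N([0,t]\times B)-tQ_0(B)$. Portfolio vectors correspond to cylinder functions $f>-1$, and
$$g_\alpha=\int\big(1-(1+f)^{-\alpha}\big)dF_0-\alpha\int f\,dQ_0 .$$
Since $F_0\perp Q_0$, the supremum is $1+\alpha$. Hence $H_1=2T$, $H_0=T$ and $a=1-e^{-T}$.

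Finally, consider the model of [16, Section 6]. One stock has returns
$$R_k=\exp(\mu_k-\sigma_k^2/2+\sigma_k\xi_k)-1,$$
where the $\xi_k$ are independent standard normal variables and $\sigma_k>0$. The invested fraction lies in $[0,1]$, and market $n$ has horizon $n$. Let $\Psi(x)=P(\xi_1>x)$. For $\mu>0$, define $z$ by $\Psi(z)=1-e^{-\mu}$. Put
$$\kappa(\mu,\sigma)=\begin{cases}0,&\mu\le0,\\ \min(\mu^2/\sigma^2,\ \mu,\ 1),&\mu>0,\ \sigma\le1,\\[4pt] \dfrac{\Psi(\sigma+z)^2}{\Psi(\sigma+z)+e^{-2\sigma z}\Psi(\sigma-z)},&\mu>0,\ \sigma>1.\end{cases}$$

**Theorem 5.** *NAA holds if $\sum_k\kappa(\mu_k,\sigma_k)<\infty$. Otherwise SAA holds.*

Rokhlin's criterion [16, Theorem 6.2(b)] requires $\sigma_k\to0$ along the indices with $0<\mu_k\le\frac12(1+\varepsilon)\sigma_k^2$. For an example outside its scope, take $\mu_k=1$ and $\sigma_k^2=\gamma\log(k+1)$. Then $z<0$, and $\kappa(\mu_k,\sigma_k)$ has order $k^{-\gamma/2}e^{|z|\sigma_k}/\sigma_k$. So NAA holds exactly when $\gamma>2$, although his series diverges for every $\gamma>0$.

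## 3. Three lemmas

**Lemma 6.** *Let $X=X^\pi$. Suppose that $X^{-\alpha}$ is a special semimartingale; this holds if $\pi$ is bounded and $g_\alpha(\pi)\ge0$. Then $G=g_\alpha(\pi)\cdot A$ has finite variation, $\Delta G<1$, and both*
$$X^{-\alpha}+X_-^{-\alpha}\cdot G\qquad\text{and}\qquad X^{-\alpha}/\mathcal E(-G)$$
*are local martingales.*

*Proof.* Write $y=\pi^\top\Delta S$. Itô's formula gives $X^{-\alpha}=\mathcal E(-U)$, where
$$U=\alpha\,\pi\cdot S-\frac{\alpha(1+\alpha)}2(\pi^\top c\pi)\cdot A+\sum_{t\le\cdot}\big[1-(1+y_t)^{-\alpha}-\alpha y_t\big].\tag{6}$$
Since $X_-^{\pm\alpha}$ are locally bounded, $X^{-\alpha}$ is special iff $U$ is.

First let $\pi$ be bounded, and let $w_t(x)$ be the integrand in (1) at $p=\pi_t$. By the canonical representation of $S$, the process $U$ is a local martingale plus
$$\Big(\alpha\pi^\top b-\frac{\alpha(1+\alpha)}2\pi^\top c\pi\Big)\cdot A+\sum_{t\le\cdot}w_t(\Delta S_t).$$
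So $U$ is special iff $\int_0^T\!\int|w|\,dF\,dA<\infty$ a.s., and its predictable finite-variation part is then $G$. As $w\le1_{|x|>1}$, this integrability holds when $g_\alpha(\pi)\ge0$.

For general $\pi$ with $U$ special, apply the bounded case to $\pi1_{|\pi|\le k}$, whose process (6) is $1_{|\pi|\le k}\cdot U$. Letting $k\to\infty$ shows again that $U-G$ is a local martingale. Hence so is $X^{-\alpha}+X_-^{-\alpha}\cdot G$.

The jump $\Delta G$ is the predictable projection of $\Delta U<1$, so $\Delta G<1$. The predictable process $D=1/\mathcal E(-G)$ satisfies $dD=D\,dG$. Therefore $d(X^{-\alpha}D)=D\,(dX^{-\alpha}+X_-^{-\alpha}dG)$, which proves the last claim. ∎

A semimartingale with constant initial value is special iff its running supremum is locally integrable [7, I.4.23]. In particular, $X^{-\alpha}$ is special if it is dominated by a constant or by a positive supermartingale.

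**Lemma 7.** *The process $h_\alpha$ has a predictable version. There are bounded portfolios $\pi^k$ with $0\le g_\alpha(\pi^k)\uparrow h_\alpha$, $P\otimes A$-a.e. Moreover, $h_\alpha\Delta A\le1$, and $h_\alpha$ is nondecreasing in $\alpha$.*

*Proof.* The measure $P\otimes A$ on $\mathcal P$ is $\sigma$-finite. On a complete $\sigma$-finite measure space, a jointly measurable set with sections in $\mathbb R^d$ has a measurable projection and a measurable selection over that projection [2, Theorems III.22, III.23].

Apply this to $\{(\omega,t,p):p\in C,\ g_\alpha(p)>r\}$ for each rational $r\ge0$. Extend the selections by zero, and set them to zero on a predictable null set to make them predictable. This gives predictable $C$-valued processes $p^1,p^2,\dots$ with $h_\alpha=\sup_jg_\alpha(p^j)$ a.e.

Let $\pi^k$ be the first maximizer of $g_\alpha$ among $0$ and $p^j1_{|p^j|\le k}$, $j\le k$. Then $0\le g_\alpha(\pi^k)\uparrow h_\alpha$. Finiteness of $g_\alpha(\pi^k)$ forces $F(\{x:(\pi^k)^\top x\le-1\})=0$, so $\pi^k$ is a portfolio. Lemma 6 gives $g_\alpha(\pi^k)\Delta A<1$, hence $h_\alpha\Delta A\le1$.

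Finally, let $\alpha\le\alpha'$ and $\theta=\alpha/\alpha'$. The inequalities $(1+y)^\theta\le1+\theta y$ and $\alpha'(1+\alpha')\theta^2\le\alpha(1+\alpha)$ give $g_{\alpha'}(\theta p)\ge g_\alpha(p)$. Since $\theta C\subset C$, monotonicity follows. ∎

The next lemma is a form of Lenglart's inequality.

**Lemma 8.** *Let $D\ge0$ be adapted and càdlàg, with $D_0$ constant. Let $B$ be predictable, càdlàg and increasing, with $B_0=0$. If $D-B$ is a local supermartingale, then for $\delta,\eta>0$,*
$$P(D^*\ge\delta,\ B_T\le\eta)\le(D_0+\eta)/\delta.$$

*Proof.* For $\eta'>\eta$, let $(\tau_j)$ announce the predictable time $\inf\{t:B_t\ge\eta'\}$. The process $(D-B+\eta')^{\tau_j}$ is a nonnegative supermartingale that dominates $D^{\tau_j}$. Apply the maximal inequality, then let $j\to\infty$ and $\eta'\downarrow\eta$. ∎

## 4. Proof of Theorem 1

We first record three properties of the functionals.

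- $\underline\Phi$ is continuous under weak convergence on $[0,\infty]$, because $\underline m(t)$ converges whenever $t$ is not an atom of the limit.
- $\underline\Phi(\nu)=0$ only for $\nu=\delta_0$, because $\underline m$ is right-continuous and $\underline m(0)=1-\nu(\{0\})$.
- $\overline\Phi$ is increasing in the stochastic order and upper semicontinuous. Indeed, if $\nu_n\to\nu$, then $\limsup_n\overline m_n(t)\le e^s\nu((s,\infty])$ for all non-atoms $s<t$. By right-continuity this holds for all $s<t$. Thus $\limsup_n\overline m_n(t)\le\overline m(t-)$, and Fatou's lemma applies.

We also use the following identity. If $R\in[0,1]$ and $\Gamma\in[0,\infty)$ are random variables, Fubini's theorem gives
$$ER=\int_0^\infty e^{-t}k(t)\,dt,\qquad k(t)=E[Re^\Gamma;\ \Gamma\le t].\tag{7}$$

**Lower bound.** Let $\pi$ be bounded with $g_\alpha(\pi)\ge0$. Put
$$X=X^\pi,\qquad\Gamma=-\log\mathcal E(-g_\alpha(\pi)\cdot A)_T,\qquad R=(1+X_T)^{-\alpha}.$$
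By Lemma 6, $E[Re^\Gamma]\le E[X_T^{-\alpha}e^\Gamma]\le1$. Hence $k(t)\le\min(1,E[e^\Gamma;\Gamma\le t])$, and (7) gives $1-ER\ge\underline\Phi(\Gamma)$.

Since $1-R\le1_{X_T\ge M}+\alpha\log(1+M)$, we obtain
$$\beta(M)\ge\underline\Phi(\Gamma)-\alpha\log(1+M).$$
Along the portfolios of Lemma 7, $\Gamma\uparrow\Lambda_\alpha$ by monotone convergence. Continuity of $\underline\Phi$ gives the lower bound.

**Upper bound.** Let $X\in\mathcal X$, and let $p$ be the portfolio of $(1+X)/2$. Put
$$R_t=(1+X_t)^{-\alpha},\qquad L=R/\mathcal E(-g_\alpha(p)\cdot A),\qquad \Gamma=-\log\mathcal E(-g_\alpha(p)^+\cdot A).$$
Since $R$ is bounded, Lemma 6 applies. Thus $L$ is a local martingale with $L_0=2^{-\alpha}$. The process $\Gamma$ is finite, predictable and increasing, and
$$0\le L\le Re^\Gamma\le e^\Gamma,\qquad\Gamma_T\le\Lambda_\alpha.$$

Fix $u>s\ge0$, and let $(\tau_j)$ announce $\inf\{t:\Gamma_t\ge u\}$. The stopped process $L^{\tau_j}$ is bounded by $e^u$, so
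$$2^{-\alpha}=EL_{\tau_j\wedge T}\le E[R_Te^{\Gamma_T};\ \tau_j\ge T]+e^uP(\tau_j<T).$$
The events $\{\tau_j\ge T\}$ increase to $\{\Gamma_T<u\}$. Let $j\to\infty$ and then $u\downarrow s$. With $k$ defined by (7) for $(R_T,\Gamma_T)$, we get, for all $t\ge s$,
$$k(t)\ge k(s)\ge2^{-\alpha}-e^sP(\Lambda_\alpha>s).$$
Optimizing over $s\le t$ and using (7) gives $ER_T\ge2^{-\alpha}-\overline\Phi(\Lambda_\alpha)$. The upper bound follows from $1_{X_T\ge M}\le1-R_T+M^{-\alpha}$ and $1-2^{-\alpha}\le\alpha\log2$. ∎

## 5. Proof of Theorem 2

**(b)** For any hazard law, Theorem 1 gives
$$\limsup_n\beta^n(M)\ge\underline\Phi(\nu_k)-k^{-1}\log(1+M).$$
Letting $k\to\infty$ and then $M\to\infty$ yields $a\ge\underline\Phi(\nu)$.

For the other bound, choose $n_j\uparrow\infty$ with $\beta^{n_j}(j)\ge a-1/j$. Extract a hazard law $\nu$ from this subsequence. Theorem 1 and upper semicontinuity give $a\le\overline\Phi(\nu_k)+k^{-1}\log2$, and then $a\le\overline\Phi(\nu)$.

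**(a)** If the condition holds, then (2) shows that every hazard law is $\delta_0$. So $a=0$ by (b).

If it fails, there are $\varepsilon,\delta>0$ and $n_j\uparrow\infty$ with $P^{n_j}(\Lambda^{n_j}_{1/j}>\varepsilon)\ge\delta$. By monotonicity in $\alpha$, a hazard law extracted from this subsequence has $\nu([\varepsilon,\infty])\ge\delta$. Hence $a\ge\underline\Phi(\nu)>0$.

**(c)** *Step 1: interpolation.* Let $\mathcal M$ be the set of nonincreasing right-continuous functions $m:[0,\infty)\to[0,1]$, with $m(0-):=1$, such that on $[0,\infty)$
$$-dm(t)\le e^t\nu(dt),\qquad m(t)\le e^t\nu((t,\infty]).\tag{8}$$
This set is convex and clearly contains $\underline m$. It also contains $\overline m$. The second condition is immediate. The first follows from $\overline m(0)=1-\nu(\{0\})$ and
$$e^r\nu((r,\infty])\ge e^s\nu((s,\infty])-\int_{(s,t]}e^u\nu(du),\qquad s<r\le t.$$
So there is $m\in\mathcal M$ with $\int_0^\infty e^{-t}m(t)\,dt=q$.

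*Step 2: a stopping time with law $\nu$.* Let $N$ be a unit-rate Poisson process with first jump time $\rho$. Let $\sigma\in[0,\infty]$ be independent of $N$ and known at time zero, with $P(\sigma>t)=m(t)$. Then $P(\rho\le\sigma)=q$.

By the first condition in (8), the measure
$$\nu'(dt):=P(\sigma\in dt,\ \sigma<\rho)=-e^{-t}dm(t)$$
is dominated by $\nu$. The remainder $\nu''=\nu-\nu'$ has mass $q$. The second condition says that $\nu([0,t])\le P(\sigma\wedge\rho\le t)$. Hence
$$\nu''([0,t])\le P(\rho\le t,\ \rho\le\sigma).$$
The quantile map $\psi$ that carries the atomless measure $P(\rho\in dt,\rho\le\sigma)$ to $\nu''$ can therefore be chosen with $\psi(t)\ge t$.

Put $\tau=\sigma$ on $\{\sigma<\rho\}$, and $\tau=\psi(\rho)$ otherwise. Then $\tau$ is a stopping time with law $\nu$, and $P(\rho\le\tau)=q$.

*Step 3: the markets.* On $[0,n]$, let
$$S^n_t=N_{t\wedge\tau}-n^{-2}(t\wedge\tau).$$
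The characteristics are a fixed function of $\tau$, so their law does not depend on $q$. With $A_t=t\wedge\tau$,
$$h^n_\alpha=\sup_{p>-1}\big[1-(1+p)^{-\alpha}-\alpha pn^{-2}\big]\to1.$$
Thus $\Lambda^n_\alpha\to\tau$ for every $\alpha$, and $\nu$ is the only hazard law.

The wealth $1+\frac n2S^n_t$ is at least $\frac12+\frac n2N_{t\wedge\tau}$. So $\liminf_n\beta^n(M)\ge q$ for every $M$.

The density $n^{-2N_{\tau\wedge n}}\exp\big((1-n^{-2})(\tau\wedge n)\big)$ defines an equivalent martingale measure. It is at least $1$ on $\{\rho>\tau\}$. Hence $E[X_n;\rho>\tau]\le1$ for all $X\in\mathcal X^n$, which gives $\beta^n(M)\le q+1/M$. Therefore $a=q$. ∎

If a trivial initial $\sigma$-field is wanted, reveal $\sigma$ during a preliminary period in which prices are constant.

## 6. Proof of Theorem 3

We first prove two estimates in a single market. For a bounded portfolio $\pi$ with $g_1(\pi)\ge0$, write
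$$X=X^\pi,\qquad Z=1/X,\qquad G=g_1(\pi)\cdot A,\qquad r=Z^*\,(H_1-G_T).$$
By Lemma 6, $Z$ is a supermartingale, so $P(Z^*\ge x)\le1/x$.

**Lemma 9.** *For $Y\in\mathcal X$ and $\varepsilon,\delta,\eta>0$,*
$$P\Big(\Big(\frac1X-\frac1{X+\varepsilon Y}\Big)^*\ge\delta,\ r\le\eta\Big)\le\frac{\varepsilon+\eta}\delta.\tag{9}$$
*If $\pi'$ is a second such portfolio, with associated $X',Z',r'$, then*
$$P\Big(\Big(\frac{(Z-Z')^2}{Z+Z'}\Big)^*\ge\delta,\ r+r'\le\eta\Big)\le\frac\eta\delta.\tag{10}$$

*Proof.* Let $p$ be the portfolio of $(X+\varepsilon Y)/(1+\varepsilon)$. The reciprocal of this wealth is at most $(1+\varepsilon)Z$, so Lemma 6 applies to it. The nonnegative process $D=Z-(X+\varepsilon Y)^{-1}$ has $D_0\le\varepsilon$. Its drift rate with respect to $A$ is
$$-Z_-g_1(\pi)+\frac{g_1(p)}{X_-+\varepsilon Y_-}\ \le\ Z_-\big(g_1(p)-g_1(\pi)\big)^+.$$
The $A$-integral $B$ of the right side is finite, and $B_T\le r$. Lemma 8 gives (9).

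For (10), let $p$ be the portfolio of $(X+X')/2$, and take
$$D=Z+Z'-\frac4{X+X'}=\frac{(Z-Z')^2}{Z+Z'}.$$
Here $D_0=0$. Since $4/(X+X')\le Z+Z'$, the drift rate of $D$ is at most
$$Z_-(g_1(p)-g_1(\pi))^++Z'_-(g_1(p)-g_1(\pi'))^+.$$
Lemma 8 applies again. ∎

**Lemma 10.** *For every portfolio $\pi$, $K>0$ and $\ell>1$,*
$$P\Big((X^\pi)^*\ge\ell,\ H_1\le K,\ \sup_t\pi_t^\top\Delta S_t\le K\Big)\le\frac{(1+K)^2}{\log\ell}.$$

*Proof.* Put $\theta=1/(2+K)$. Then
$$\log(1+y)\le\frac y{1+\theta y},\qquad-1<y\le K.\tag{11}$$
Indeed, the two sides agree at $0$. The derivative of the right side minus the left has the sign of $y(1-2\theta-\theta^2y)$, and $2\theta+\theta^2K\le1$.

Let $p$ be the portfolio of $W=(1+X^\pi)/2$, and put $y=p^\top\Delta S$. Let $U$ be the process (6) for $\alpha=1$ and the portfolio $\theta p$. Then
$$\frac U\theta=p\cdot S-\theta(p^\top cp)\cdot A+\sum\Big[\frac y{1+\theta y}-y\Big],$$
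$$\log W=p\cdot S-\tfrac12(p^\top cp)\cdot A+\sum\big[\log(1+y)-y\big].$$
Since $|\Delta U|\le1$, the process $U$ is special. Its drift rate is $g_1(\theta p)$ by the proof of Lemma 6.

Let $\sigma$ be the first time that $y>K$, and put $D=\log2+U^\sigma/\theta$. By (11), $D\ge\log(1+X^\pi)$ before $\sigma$. At $\sigma$ the process $D$ jumps upward, so $D\ge0$ throughout.

Since $p=\pi X^\pi_-/(1+X^\pi_-)$, we have $\sigma=\infty$ on the event in the statement. On that event, $D^*\ge\log\ell$, and $B=\theta^{-1}g_1(\theta p)^+\cdot A$ satisfies $B_T\le K(2+K)$. Lemma 8 bounds its probability by $(\log2+K(2+K))/\log\ell$. ∎

**Proof of (4).** On $\{\Xi^n\le K\}$ we have
$$H_1^n-G^n_T\le e^K\big(e^{-G^n_T}-e^{-H_1^n}\big).$$
Since $((Z^n)^*)$ is tight, $P^n(r_n>\eta,\ \Xi^n\le K)\to0$ for every $\eta>0$.

Suppose that $(X^n)^*<\ell$ and $Y^*\ge M$, and take $\varepsilon=\ell/M$. Then $\varepsilon Y_t\ge X_t^n$ at some time $t$, and at that time the process in (9) is at least $1/(2\ell)$. Apply Lemmas 9 and 10 and let $\eta\downarrow0$:
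$$\limsup_n\sup_YP^n(Y^*\ge M,\ \Xi^n\le K)\le\frac{(1+K)^2}{\log\ell}+\frac{2\ell^2}M.$$
Now let $M\to\infty$ and then $\ell\to\infty$.

**Proof of (5).** We omit the index $n$. Lemma 6 gives $E[Z_Te^{G_T}]\le1$, so
$$P(X_T\le M,\ G_T>K)\le Me^{-K}.$$
Myopia gives $P(H_1>K+1,\ G_T\le K)\to0$.

Let $\sigma$ be the first time that $\pi^\top\Delta S>K$. On the $\mathcal F_\sigma$-measurable event $B=\{\sigma\le T,\ Z_{\sigma-}\le\sqrt K\}$ we have $Z_\sigma\le K^{-1/2}$. Optional sampling gives $E[Z_T;B]\le K^{-1/2}$. Together with $P(Z^*>\sqrt K)\le K^{-1/2}$, this yields
$$P(X_T\le M,\ \sigma\le T)\le(M+1)K^{-1/2}.$$
Hence
$$\limsup_nP^n(X^n_T\le M,\ \Xi^n>2K+1)\le Me^{-K}+(M+1)K^{-1/2},$$
which proves (5).

Finally, (4), (5) and the definition of $a$ give, in this order,
$$a\le\lim_K\limsup_nP^n(\Xi^n\ge K)\le\lim_M\limsup_nP^n(X^n_T\ge M)\le a.\qquad∎$$

## 7. Proof of Theorem 4

By Lemma 6, the process $g_\alpha(\pi)\cdot A$ depends only on the wealth $X^\pi$. By Lemma 7, the measures $dH_\alpha^J$ therefore increase with $J$, and so do the variables $\Lambda_\alpha^J$. Choose an increasing sequence $(J_n)$ along which the essential suprema defining $H_{1/k}$ and $\Lambda_{1/k}$ are attained in the limit, for all $k$. Below, $\alpha$ ranges over the numbers $1/k$.

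**(a)** For the lower bound, apply Theorem 1 to $J_n$ and let $n\to\infty$, $\alpha\to0$ and $M\to\infty$, in that order.

For the upper bound, Theorem 1 and monotonicity of $\overline\Phi$ give $\beta(M)\le\overline\Phi(\Lambda_\alpha)+\alpha\log2+M^{-\alpha}$. Let $M\to\infty$ and then $\alpha\to0$.

Thus $a=0$ iff $\Lambda_0=0$ a.s. By (2), this is equivalent to $H_0=0$ a.s.

**(b)** The measures $dH_\alpha^{J_n}$ increase to a finite measure, so they converge in total variation. The limit defines a predictable, càdlàg, increasing process. Repeating the construction with $J\cup J_n$ gives a measure that is at least as large and has the same total mass, hence the same measure. So the limit dominates every $dH_\alpha^J$ and is a version of $dH_\alpha$. Likewise, $dH_{1/k}\downarrow dH_0$ in total variation.

*Construction of $\zeta$.* By Lemma 7, there are bounded portfolios $\pi^n$ in finite submarkets with $g_1(\pi^n)\ge0$ and $H_1-G_T^n\to0$ in probability. Put $X^n=X^{\pi^n}$ and $Z^n=1/X^n$.

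Lemma 9 remains valid with the present $H_1$: apply it in a finite submarket containing all the assets involved. Here $r_n\to0$ in probability and $((Z^n)^*)$ is tight. So (10) shows that $(Z^n)$ is Cauchy for uniform convergence in probability. By Fatou's lemma, its limit $Z$ is a nonnegative càdlàg supermartingale with $Z_0=1$.

Let $\zeta=\inf\{t:Z_t=0\}$. A nonnegative supermartingale is absorbed at zero, so $\{Z_t=0\}=\{\zeta\le t\}$. On this event, $X_t^n\to\infty$ in probability.

For $Y\in\mathcal X$, use (9) with $\delta=\varepsilon M$, and let $n\to\infty$ and $\eta\downarrow0$. This gives
$$P\Big(\frac{Y_tZ_t^2}{1+\varepsilon Y_tZ_t}>M\Big)\le\frac1M.$$
Letting $\varepsilon\downarrow0$ yields $P(Y_tZ_t^2>M)\le1/M$. This proves boundedness in probability on $\{t<\zeta\}$.

Let $I_t=1_{\{t<\zeta\}}$, and let $B$ be the compensator of $1-I$. It remains to show that $dB=I_-\,dH_0$.

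*Upper bound for $dB$.* By Lemma 6, $(1+X^n)^{-\alpha}+H_\alpha(\cdot)$ is a local submartingale. Stop at localizing times that make $H_1(\cdot)$ bounded. The stopped processes are then uniformly bounded submartingales.

As $n\to\infty$, the process $(1+X^n)^{-\alpha}$ converges to $(Z/(1+Z))^\alpha$. As $\alpha\to0$, this converges to $I$. So $I+H_0(\cdot)$ is a local submartingale, which means that $dB\le dH_0$. Since $B$ is constant after $\zeta$, we get $dB\le I_-\,dH_0$.

*Lower bound for $dB$.* By Lemma 7 and the Borel–Cantelli lemma, choose bounded portfolios $p^k$ in finite submarkets such that $\tilde G^k=g_{1/k}(p^k)\cdot A$ is increasing and $H_{1/k}-\tilde G^k_T\to0$ a.s. Since $d\tilde G^k\le dH_{1/k}$, we have $\tilde G^k\to H_0(\cdot)$ in total variation a.s.

Fix $s<t$ and $\theta\in(0,1)$, and put $Y^k=X_t^{p^k}/X_s^{p^k}$. Lemma 6 gives
$$E\Big[(Y^k)^{-1/k}\,\frac{\mathcal E(-\theta\tilde G^k)_s}{\mathcal E(-\theta\tilde G^k)_t}\ \Big|\ \mathcal F_s\Big]\le1,$$
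because this holds for $\theta=1$ and the ratio increases with $\theta$.

The function $x\mapsto\log(1-\theta x)$ is Lipschitz on $[0,1]$. So the ratio converges a.s. to $D_t/D_s$, where $D=1/\mathcal E(-\theta H_0(\cdot))$.

Each $Y^k$ is the time-$t$ value of an element of $\mathcal X$. Hence $\min(1,(Y^k)^{-1/k})\to1$ in probability on $\{t<\zeta\}$. The conditional Fatou lemma, along a subsequence, gives $E[I_tD_t\mid\mathcal F_s]\le D_s$. Multiplying by $I_s$ shows that $ID$ is a supermartingale.

Integration by parts gives $d(ID)=D\,(dI+\theta I_-\,dH_0)$. The drift $D\,(\theta I_-\,dH_0-dB)$ must therefore be nonpositive. Letting $\theta\uparrow1$ gives $dB\ge I_-\,dH_0$. ∎

## 8. Proof of Theorem 5

Here
$$h_{\alpha,k}=\sup_{0\le\delta\le1}E\big[1-(1+\delta R_k)^{-\alpha}\big]\le1-e^{-\alpha\mu_k^+},$$
by Jensen's inequality. If $\sum_kh_{1,k}<\infty$, dominated convergence gives $-\sum_k\log(1-h_{\alpha,k})\to0$ as $\alpha\downarrow0$. Then NAA holds by (3). If $\sum_kh_{1,k}=\infty$, then SAA holds by Theorem 3.

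It remains to prove that $h:=h_{1,k}\asymp\kappa(\mu,\sigma)$ for $\mu>0$. We drop the index $k$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants.

We use two elementary bounds. First, if $-1\le R'\le R$, $m=ER'>0$ and $ER'^2\le v$, then
$$h\ge\min\big(m^2/(8v),\ m/4\big).\tag{12}$$
To see this, use $y/(1+y)\ge y-2y^2$ for $y\ge-\frac12$, with $y=\delta R'$ and $\delta=\min(m/(4v),\frac12)$.

Second, the pointwise inequality $y/(1+y)\le(1-\sqrt Z)^2+Zy$, valid for $y>-1$ and $Z\ge0$, gives
$$h\le E(1-\sqrt Z)^2+(E[ZR])^+\tag{13}$$
for every square-integrable random variable $Z\ge0$.

**Case $\sigma\le1$.** Take $Z=\exp(-\lambda\xi-\lambda^2/2)$ with $\lambda=\mu/\sigma$. Then $E[ZR]=0$, and (13) gives $h\le\lambda^2/4$. Also $h\le1-e^{-\mu}$. So $h\le\kappa$.

For $\mu\le1$ we have $ER\ge\mu$ and $ER^2\lesssim\mu^2+\sigma^2$. Thus (12) with $R'=R$ gives $h\gtrsim\kappa$. For $\mu>1$, use that $h$ increases with $\mu$.

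**Case $\sigma>1$.** Put
$$Y=1+R,\qquad K=e^{\mu+\sigma^2/2+\sigma z},\qquad p=P(Y>K)=\Psi(\sigma+z).$$
The choice of $z$ gives $E[Y;Y\le K]=1$. In particular $K>1$. For $R'=Y\wedge K-1$, Gaussian integration gives
$$m:=ER'=Kp,\qquad v:=E(Y\wedge K)^2=K^2\big(p+e^{-2\sigma z}\Psi(\sigma-z)\big).$$
Moreover, $s:=ER'^2=v-2m-1\le v$. Since $\kappa=m^2/v\le p\le m$, inequality (12) gives $h\ge\kappa/8$.

For the upper bound, (13) with $Z=1_{Y\le K}$ gives $h\le2p$. Let $r=\Psi/\varphi$ be the Mills ratio, where $\varphi$ is the standard normal density. It is decreasing on $\mathbb R$, and $r(x)\asymp1/x$ for $x\ge\frac12$.

If $z\le\sigma/2$, then
$$\frac p\kappa=1+\frac{r(\sigma-z)}{r(\sigma+z)}\le1+\frac{r(\sigma/2)}{r(3\sigma/2)}\lesssim1,$$
so $h\lesssim\kappa$.

Now let $z>\sigma/2$. We have
$$1\le\frac{ER}m=\frac{r(z)}{r(z+\sigma)}\le\frac{r(z)}{r(3z)}\lesssim1.$$
Also $\mu<\log2$, so $P(Y\le\frac12)\ge\Psi(2\log2)$. Hence $s\gtrsim1$ and $v\le2s+2\lesssim s$. Put $\theta=ER/s$.

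- If $\theta K\le1$, take $Z=1-\theta R'\ge0$. Since $RR'\ge R'^2$, we have $E[ZR]\le0$. So (13) gives $h\le E(1-Z)^2=(ER)^2/s$.
- If $\theta K>1$, then $h\le2p\le2ER/K\le2(ER)^2/s$.

In both cases $h\lesssim m^2/v=\kappa$. ∎
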